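\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\cEnd}{{\mathcal E}nd}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunt}{\widetilde{\Bun}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\D}{\on{D}}
\renewcommand{\H}{{\on{H}}}
\newcommand{\Hk}{{\mathsf H}}
\newcommand{\supp}{\on{supp}}
\newcommand{\res}{\on{res}}
\newcommand{\pr}{\on{pr}}
\newcommand{\id}{\on{id}}
\newcommand{\perf}{{\rm perf}}
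\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step {#1}.}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[Twisted automorphic categories for a torus]{Classification of the twisted automorphic categories for a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Lysenko constructed $\ell$-adic Hecke eigen-sheaves for a split metaplectic torus and asked whether his correspondence extends to an equivalence of categories. We prove, in every characteristic, that such an equivalence exists only if the curve is rational or the commutator form of the twist is trivial. This remains true if one drops the compatibility with Hecke functors. More generally, we classify the twisted automorphic categories up to equivalences commuting with Hecke functors. When the moduli space has dimension at least two, we also classify them up to arbitrary equivalences. Finally, we show that the multiplicity in Lysenko's construction is optimal.
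\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve over an algebraically closed field. In \cite{L} S.~Lysenko attaches to a metaplectic datum for a split torus $T$ a category of twisted $\Qlb$-sheaves on $\Bun_T$. Its Hecke functors are indexed by the cocharacters of an isogenous torus $T^\sharp$. His main result gives a Hecke eigen-sheaf for every eigenvalue. He then asks (\cite{L}, Question~2.1) whether the whole twisted category is equivalent to $\D(\Bun_{T^\sharp})$ compatibly with Hecke functors. He expects a negative answer, and supports this by a calculation for $T=\Gm$ over an elliptic curve.

The two categories have much in common. The scalar products of eigen-sheaves agree (\cite{L}, Proposition~5.2). Gaitsgory and Lysenko explain in (\cite{GL}, Section~9.6), in the language of D-modules, that the twisted eigen-sheaves with a given eigenvalue form a category equivalent to that of vector spaces. For D-modules the quantum Langlands duality predicts an equivalence, see \cite{L} and \cite{PR}. In the Betti setting a spectral action on twisted sheaves with nilpotent singular support has been constructed by Park \cite{Pa}. As far as we know, the $\ell$-adic question has remained open.

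In this paper we answer it for all tori, curves and twists considered in \cite{L}. We then solve the more general problem of deciding when two twisted categories are equivalent. In positive genus, the category with its Hecke functors remembers exactly the torus and the commutator form of the twist. In particular, the quantum Langlands duality for tori fails for constructible sheaves unless the level is integral and unimodular. The bare triangulated category still remembers the rank of $T$, the perfection of the moduli space of $T$-torsors of degree zero and the class of the twist on it, provided this space has dimension at least two.

We begin, as Bondal and Orlov do for coherent sheaves \cite{BO}, by characterizing the skyscrapers. The abelian category of untwisted constructible sheaves was used to reconstruct varieties by Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}. The recovery of a twist from twisted quasi-coherent sheaves is treated by Antieau \cite{An}. One of our steps, Proposition~\ref{Pp_algebraic}, shows that a certain homeomorphism is algebraic. Over uncountable fields this can also be deduced from \cite{KLOS} and the work of Castle and O'Gorman \cite{CO}. We give a direct argument, which covers $\bar{\mathbb F}_p$ and $\bar\QQ$. It uses Kummer classes and pencils, an idea taken from anabelian geometry \cite{V, BT, To}.

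\section{Main results}

\subsection{Notations}
Ground fields are algebraically closed, of characteristic different from a fixed prime $\ell$. A sheaf is a constructible $\Qlb$-sheaf, and we ignore Tate twists in its cohomology. For a stack $S$, the objects of $\D(S)$ are the constructible complexes bounded on each connected component. An \emph{equivalence} is an exact $\Qlb$-linear equivalence of triangulated categories. We do not assume that it has a kernel or respects a t-structure.

Points of varieties are closed points, and `almost all' means all but finitely many. We write $Y^\perf$ for the perfection of a variety $Y$, so $Y^\perf=Y$ in characteristic zero. References to \cite{L} follow the arXiv version.

\subsection{}
By a \emph{metaplectic datum} we mean the global input of (\cite{L}, Section~5.2). It consists of a smooth projective connected curve $X$ of genus $g$ over a field $k$, a lattice $\Lambda$ of rank $r$, and the following:
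\begin{itemize}
\item a $\theta$-datum $\theta$ whose symmetric form $\kappa\colon\Lambda\otimes\Lambda\to\ZZ$ is even. It gives a line bundle $\lambda$ on $\Bun_T$, where $T=\Lambda\otimes\Gm$. One requires $T$ to act by $\kappa(\mu)$ on the fibres of $\lambda$ over the component $\Bun_T^\mu$;
\item an integer $n>1$ invertible in $k$ and a faithful character $\zeta\colon\mu_n(k)\to\Qlb^*$;
\item an $n$-th root of the restriction of $\theta$ to $\Lambda^\sharp=\{\mu\in\Lambda\mid\kappa(\mu,\Lambda)\subset n\ZZ\}$.
\end{itemize}
Put $T^\sharp=\Lambda^\sharp\otimes\Gm$ and $e=[\Lambda:\Lambda^\sharp]$. A complex on the gerbe $\Bunt_{T,\lambda}$ of $n$-th roots of $\lambda$ is \emph{genuine} if $\mu_n(k)$ acts on it by $\zeta$. The genuine complexes form the category
$$
\cD=\D_\zeta(\Bunt_{T,\lambda}).
$$
The group stack $\Bun_{T^\sharp}$ acts on $\Bunt_{T,\lambda}$ (\cite{L}, Section~5.2.3). We denote the action by $a$. For $\mu\in\Lambda^\sharp$ and $x\in X$, the pull-back under the action of $\cO(\mu x)$ is an autoequivalence $\Hk^\mu_x$ of $\cD$. Letting $x$ vary, one gets the Hecke functor $\Hk^\mu$.

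Our first result answers (\cite{L}, Question~2.1). It is proved in Section~\ref{sec_points}.

\begin{Th}
\label{Th_question}
The integer $e^g$ is an invariant of the triangulated category $\cD$. The following are equivalent.\\
(i) There is an equivalence $\D(\Bun_{T^\sharp})\iso\cD$.\\
(ii) There is such an equivalence commuting with the Hecke functors.\\
(iii) Either $g=0$ or $\Lambda^\sharp=\Lambda$.
\end{Th}

\subsection{}
View $\zeta$ as a character of $\hat\ZZ'(1)=\varprojlim\mu_m(k)$, the limit over $m$ invertible in $k$. The \emph{commutator form} of the datum is
$$
\beta\colon\Lambda\times\Lambda\to\Hom(\hat\ZZ'(1),\Qlb^*),\qquad \beta(\mu,\nu)=\zeta^{\kappa(\mu,\nu)}.
$$
Its radical is $\Lambda^\sharp$. The objects attached to a second metaplectic datum will carry a prime.

\begin{Th}
\label{Th_Hecke}
Take two metaplectic data on the same curve of genus $g\ge 1$. Fix an identification $\Lambda^\sharp=\Lambda'^\sharp$, and view $\Lambda,\Lambda'$ as lattices in $\Lambda^\sharp\otimes\QQ$. The following are equivalent.\\
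(i) There is an equivalence $\Phi\colon\cD\iso\cD'$ such that the functors $\Phi\Hk^\mu_x$ and $\Hk^\mu_x\Phi$ are isomorphic for each $\mu\in\Lambda^\sharp$ and $x\in X$.\\
(ii) One has $\Lambda=\Lambda'$ and $\beta=\beta'$.\\
In this case one may take for $\Phi$ the twist by a $\Bun_{T^\sharp}$-equivariant rank one local system, so that $\Phi$ commutes with all $\Hk^\mu$.
\end{Th}

No compatibility between the isomorphisms in (i) is required. Theorem~\ref{Th_Hecke} and the next corollary are proved in Section~\ref{sec_Hecke}.

Suppose that the level $c=\kappa/n$ is non-degenerate, and view it as a map $\Lambda\otimes\QQ\iso\check\Lambda\otimes\QQ$, where $\check\Lambda=\Hom(\Lambda,\ZZ)$. Call a second datum on $X$ \emph{dual} to the first if $\Lambda'=\check\Lambda$ and $\kappa'/n'=-c^{-1}$. Then $c$ identifies $\Lambda^\sharp=\Lambda\cap c^{-1}\check\Lambda$ with $\Lambda'^\sharp=\check\Lambda\cap c\Lambda$.

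\begin{Cor}
\label{Cor_quantum}
Let $g\ge 1$. For dual data, there is an equivalence $\cD\iso\cD'$ commuting with the Hecke functors if and only if $c(\Lambda)=\check\Lambda$.
\end{Cor}

\subsection{}
Let $J$ be the Jacobian of $X$. The abelian varieties $A=\Lambda\otimes J$ and $A^\sharp=\Lambda^\sharp\otimes J$, of dimension $rg$, are the coarse moduli spaces of $\Bun_T^0$ and $\Bun^0_{T^\sharp}$. The Weil pairing $\langle\cdot,\cdot\rangle\colon\pi_1(J)\times\pi_1(J)\to\hat\ZZ'(1)$ gives a pairing on $\pi_1(A)=\Lambda\otimes\pi_1(J)$, namely
\begin{equation}
\label{def_omega}
\omega(\mu\otimes u,\nu\otimes v)=\beta(\mu,\nu)(\langle u,v\rangle)\in\Qlb^*.
\end{equation}
In Section~\ref{sec_abstract} we drop the Hecke functors.

\begin{Th}
\label{Th_abstract}
Take two metaplectic data, possibly on different curves over different fields, and assume $rg\ge 2$. Then $\cD$ and $\cD'$ are equivalent if and only if $r=r'$ and there is an isomorphism of schemes $A^\perf\iso A'^\perf$ carrying $\omega$ to $\omega'$.
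\end{Th}

\begin{Rem}
The isomorphism need not be $k$-linear when $k=k'$. The bound $rg\ge 2$ cannot be lowered: for $T=\Gm$, the untwisted category of a complex elliptic curve depends only on the underlying topological surface. For $rg=1$ we do not obtain a full classification without the Hecke functors. Theorems~\ref{Th_question} and \ref{Th_Hecke} do include this case.
\end{Rem}

\subsection{}
Our last result sharpens the construction of the eigen-sheaves. Fix $x_0\in X$, and regard points of $A$ and $A^\sharp$ as torsors trivialized at $x_0$. Let $\tilde A\to A$ be the gerbe of $n$-th roots of $\lambda$. We get an action $a\colon A^\sharp\times\tilde A\to\tilde A$. Each $M\in\D_\zeta(\tilde A)$ defines a functor commuting with translations,
$$
\D(A^\sharp)\to\D_\zeta(\tilde A),\qquad F\mapsto F\star M=a_!(F\boxtimes M).
$$

Let $E$ be a local system on $X$ for the torus dual to $T^\sharp$, and $AE$ the associated character local system on $A^\sharp$. When $M$ is the genuine skyscraper at the origin, (\cite{L}, Proposition~2.2 and Remark~2.1) give
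\begin{equation}
\label{iso_Lysenko}
AE\star M\iso\cK_E\otimes\VV,\qquad \dim\VV=e^g.
\end{equation}
Here $\cK_E$ is the eigen-sheaf. It is an irreducible local system of rank $e^g$ with $a^*\cK_E\iso AE\boxtimes\cK_E$. We show in Section~\ref{sec_mult} that no other kernel $M$ gives a smaller positive multiplicity.

\begin{Th}
\label{Th_mult}
For every $M\in\D_\zeta(\tilde A)$ there is an isomorphism
$$
AE\star M\iso\cK_E\otimes\VV_E(M),\qquad \VV_E(M)=\RG(\tilde A,\cK_E^*\otimes M).
$$
As $M$ varies, the Euler characteristic of $\VV_E(M)$ takes exactly the values in $e^g\ZZ$.
\end{Th}

The divisibility for elliptic curves and $T=\Gm$ is (\cite{L}, Proposition~5.3).

\section{Preliminaries}

\subsection{The neutral component}
\label{sec_neutral}
By (\cite{L}, Proposition~2.1), $\cD$ is the product of the categories $\D_\zeta(\Bunt^\mu_{T,\lambda})$ over $\mu\in\Lambda^\sharp$. The action of $\Bun_{T^\sharp}(k)$ is transitive on the points of these components, so all the factors are equivalent. Since $T$ acts trivially on $\lambda$ in degree zero, we have
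$$
\Bunt^0_{T,\lambda}=\tilde A\times B(T),
$$
with $A^\sharp$ acting on the first factor. Write $\cC=\D_\zeta(\tilde A\times B(T))$.

Let $\Pi$ be the kernel of the \'etale isogeny $A^\sharp\to A$. It has order $e^{2g}$. Let $y_0\in\tilde A$ be the trivial torsor with the trivial root. The orbit map $h\colon A^\sharp\to\tilde A$ of $y_0$ is a Galois covering, whose group $\Gamma$ consists of the pairs $(b\in\Pi,\ b\cdot y_0\iso y_0)$. It is a central extension
$$
1\to\mu_n(k)\to\Gamma\to\Pi\to 1 .
$$
By (\cite{L}, Section~5.2.4, Proposition~5.1 and its proof), the commutator pairing on $\Pi$ is non-degenerate and is induced by $\kappa$ and the cup product. In other words, after composing it with $\zeta$ and pulling it back under $\pi_1(A)\to\Pi$, one gets $\omega$. We fix the sign of the Weil pairing accordingly. In particular, the radical of $\omega$ is $\pi_1(A^\sharp)$.

\begin{Lm}
\label{Lm_irreducible}
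An irreducible genuine local system $\cK$ on $\tilde A\times B(T)$ has rank $e^g$. The sheaf of algebras $\cE=\cEnd(\cK)$ descends to $A$, becomes constant on $A^\sharp$, and determines $\omega$.
\end{Lm}
\begin{proof}
The fundamental group of $\tilde A\times B(T)$ is $\Gamma\times_\Pi\pi_1(A)$. Its center $\mu_n(k)\times\pi_1(A^\sharp)$ acts on $\cK$ by scalars, and the quotient $\Pi$ carries a non-degenerate commutator pairing. The rank is therefore $|\Pi|^{1/2}$ by the Stone--von Neumann theorem, and the monodromy of $\cE$ factors through $\Pi$. Each $\gamma\in\pi_1(A)$ acts on the matrix algebra $\cE_0$ as conjugation by some element $u_\gamma$, unique up to a scalar. The commutator of $u_{\gamma_1}$ and $u_{\gamma_2}$ is $\omega(\gamma_1,\gamma_2)$.
\end{proof}

\subsection{Changing the gerbe}
Suppose that $\tilde A'=A^\sharp/\Gamma'$ is a second gerbe over the same $A$, given by a central extension $\Gamma'$ of $\Pi$ by $\mu_{n'}(k)$. Let $\zeta'$ be a faithful character of $\mu_{n'}(k)$ and $\omega'$ the resulting pairing.

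\begin{Lm}
\label{Lm_change}
If $\omega=\omega'$, there is a rank one local system $N$ on $\tilde A\times_A\tilde A'$, trivial on $A^\sharp$, on which $\mu_n\times\mu_{n'}$ acts by $\zeta^{-1}\boxtimes\zeta'$. Twisting by $N$ is an equivalence $\D_\zeta(\tilde A\times B(T))\iso\D_{\zeta'}(\tilde A'\times B(T))$.
\end{Lm}
\begin{proof}
The fibre product is $A^\sharp/(\Gamma\times_\Pi\Gamma')$. The commutator subgroup of $\Gamma\times_\Pi\Gamma'$ lies in $\mu_n\times\mu_{n'}$, and is killed by $\zeta^{-1}\boxtimes\zeta'$. So this character extends to $\Gamma\times_\Pi\Gamma'$, which gives $N$. Pull-back identifies the two categories with those of complexes on $(\tilde A\times_A\tilde A')\times B(T)$ with the characters $\zeta\boxtimes 1$ and $1\boxtimes\zeta'$. Tensoring by $N$ takes the first onto the second.
\end{proof}

\section{Equivalences and skyscraper sheaves}
\label{sec_points}

\subsection{}
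For $x\in A$ let $i_x$ be the inclusion of the fibre $B(\mu_n\times T)$ of $\tilde A\times B(T)$ over $x$. The genuine sheaves on this fibre form a semisimple category with one simple object, of rank one. Let $\delta_x\in\cC$ be its direct image. It generates the triangulated subcategory $\cC_x$ of complexes supported over $x$.

For $M\in\cC$ put $\supp M=\{x\in A\mid i_x^*M\ne 0\}$. This set is constructible, and in general not closed. Looking at the top cohomology sheaf of $i_x^*M$ and the bottom one of $i_x^!M$, we see that
\begin{equation}
\label{eq_support}
\begin{split}
i_x^*M\ne 0&\iff\Hom(M,\delta_x[j])\ne 0\text{ for some }j,\\
i_x^!M\ne 0&\iff\Hom(\delta_x,M[j])\ne 0\text{ for some }j.
\end{split}
\end{equation}
For $Z\subset A$ locally closed, $M_Z\in\cC$ denotes the restriction of $M$ to the preimage of $Z$, extended by zero. We fix an irreducible genuine local system $\cK\in\cC$.

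\begin{Lm}
\label{Lm_points}
An object $M\in\cC$ is a shift of some $\delta_x$ if and only if $\End(M)=\Qlb$ and $\Hom(M,M[j])=0$ for $j<0$ and for $j=1$.
\end{Lm}
\begin{proof}
The conditions hold for $\delta_x$, as $\Hom(\delta_x,\delta_x[j])=\H^j(B(T),\Qlb)$. Assume they hold for $M$.

A class $\alpha\in\H^1(A,\Qlb)$ defines an extension $0\to\Qlb\to U_\alpha\to\Qlb\to 0$. Since $\Hom(M,M[1])=0$, the map $M\otimes U_\alpha\to M$ has a section. So does each map $\cH^j(M)\otimes U_\alpha\to\cH^j(M)$.

Suppose that $\supp M$ is infinite. Then some $\cH^j(M)$ restricts to a nonzero local system $L$ over a smooth connected locally closed curve $C\subset A$. The class $\alpha\cdot\id\in\H^1(C,\cEnd(L))$ vanishes. Taking the trace, we get $\alpha|_C=0$ for all $\alpha$. Let $\bar C\to A$ be the smooth compactification of $C$. As $\H^1(\bar C)\to\H^1(C)$ is injective, the map $\H^1(A)\to\H^1(\bar C)$ is zero. Hence so is $\H^2(A)=\wedge^2\H^1(A)\to\H^2(\bar C)$. This is impossible, since an ample class has positive degree on $\bar C$.

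So $\supp M$ is finite. It is a single point $x$, because $M$ is indecomposable. Let $s\le t$ be the extreme degrees in which $M$ has cohomology. Any nonzero map $\cH^t(M)\to\cH^s(M)$ gives a composition
$$
M\to\cH^t(M)[-t]\to\cH^s(M)[-t]\to M[s-t],
$$
which is nonzero on $\cH^t$. Thus $s=t$, and $M$ is a shift of $\delta_x$.
\end{proof}

\begin{Lm}
\label{Lm_curve}
Let $C\subset A$ be an irreducible closed curve, $x\in C$, and $L\in\cC$ a sheaf with $\supp L\subset C-\{x\}$. Then $i_x^!L$ is placed in degrees $1$ and $2$. If $L=\cK_{C^\circ}$ for a dense open $C^\circ\subset C-\{x\}$, both cohomology sheaves are nonzero.
\end{Lm}
\begin{proof}
By smooth base change we may work on an \'etale neighbourhood of $x$ in $C$ trivializing the gerbe. Let $j$ be the inclusion of the complement of $x$. Then $L=j_!j^*L$, so $i_x^!L=i_x^*{\rm R}j_*j^*L[-1]$. Its cohomology in degree $m+1$ is the sum of the groups $\H^m(I,L)$, where $I$ runs through the inertia groups of the branches of $C$ at $x$. These vanish for $m\ne 0,1$. For $L=\cK_{C^\circ}$ the inertia groups act trivially, so $\H^0$ and $\H^1$ are both nonzero.
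\end{proof}

\subsection{}
We now take two arbitrary metaplectic data.

\begin{Pp}
\label{Pp_structure}
Let $\Phi\colon\cD\iso\cD'$ be an equivalence. After composing it with a shift and with the action of a point of $\Bun_{T'^\sharp}$, it restricts to an equivalence $\cC\iso\cC'$ with the following properties.\\
(1) There is a homeomorphism $f\colon A\to A'$ with $f(0)=0$ such that $\Phi(\delta_x)\cong\delta_{f(x)}$ and $\supp\Phi(M)=f(\supp M)$.\\
(2) The functor $\Phi$ sends sheaves to sheaves and preserves the ranks of their stalks.\\
(3) It induces an equivalence between the categories of genuine local systems.
\end{Pp}
\begin{proof}
\Step{1} An indecomposable object of $\cD$ lives on one component. So Lemma~\ref{Lm_points} characterizes the shifted skyscrapers in $\cD$ as well. We get a bijection $f$ between the points of the components supporting $\cD$ and $\cD'$, and integers $m_x$, such that $\Phi(\delta_x)\cong\delta_{f(x)}[m_x]$. By (\ref{eq_support}), $f$ matches the supports.

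Each of these components is the support of an indecomposable object, namely of an irreducible local system. So $f$ maps it into a single component. The same holds for $f^{-1}$, hence $f$ matches the components. After a translation and a shift we have $f(0)=0$, $m_0=0$ and $\Phi(\cC)=\cC'$.

\Step{2} Every constructible subset of $A$ is the support of a sum of sheaves $\cK_Z$. So $f$ and $f^{-1}$ preserve constructible sets. We claim that a constructible set $Z$ is closed if and only if $i_x^!M=0$ whenever $\supp M\subset Z$ and $x\notin Z$.

This condition clearly holds for $Z$ closed. If $x\in\bar Z-Z$, there is an irreducible closed curve through $x$ with a dense open subset $C^\circ\subset Z$. Then $M=\cK_{C^\circ}$ violates the condition by Lemma~\ref{Lm_curve}. The claim and (\ref{eq_support}) show that $f$ is a homeomorphism.

\Step{3} The functor $\Phi[-m_x]\colon\cC_x\iso\cC'_{f(x)}$ sends $\delta_x$ to $\delta_{f(x)}$. So it is t-exact and preserves ranks. Moreover, $\Phi$ intertwines $i_{x*}i_x^*$ and $i_{x*}i_x^!$ with their analogs at $f(x)$, since these are the two adjoints of the inclusion $\cC_x\subset\cC$. The stalk of $\Phi(\cK)$ at $f(x)$ is therefore nonzero exactly in degree $-m_x$. It follows that the function $m$ is constructible.

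Let $C\subset A$ be an irreducible closed curve and $x\in C$. Choose a dense open $C^\circ\subset C-\{x\}$ on which $m$ has a constant value $m_C$. Then $\Phi(\cK_{C^\circ})=L[m_C]$ for a sheaf $L$ with support $f(C^\circ)$. By Lemma~\ref{Lm_curve} applied on $A$, the complex $i_{f(x)}^!L[m_C]$ has nonzero cohomology in the degrees $1-m_x$ and $2-m_x$. By the same lemma on $A'$, it is placed in the degrees $1-m_C$ and $2-m_C$. Thus $m_x=m_C$. Any two points of $A$ lie on an irreducible curve, so $m=0$. This proves (1) and (2).

\Step{4} Let $L\in\cC$ be a local system of rank $\rho$. Then $L'=\Phi(L)$ is a sheaf all of whose stalks have rank $\rho$. For an irreducible closed curve $C$ we have $\Phi(L_C)\cong L'_{f(C)}$, because $M\mapsto M_C$ is left adjoint to the inclusion of the objects supported in $C$. Since $\Hom(\delta_x,L_C)=0$ for all $x$, the restriction of $L'$ to an irreducible closed curve has no nonzero subsheaf with finite support.

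Let $j\colon U\to A'$ be a dense open subset over which $L'$ is a local system. Let $R$ be the kernel of $L'\to j_*j^*L'$, where $j_*$ is not derived. Through any point outside $U$ passes an irreducible closed curve meeting $U$. The restriction of $R$ to this curve has finite support, so it vanishes. Hence $R=0$.

As $A'$ is smooth, each stalk of $j_*j^*L'$ is the space of invariants of the local monodromy group in a space of dimension $\rho$. It contains a stalk of $L'$, so all local monodromy groups act trivially. Therefore $j_*j^*L'$ is a local system and is equal to $L'$. The same argument applies to $\Phi^{-1}$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_question}]
By Proposition~\ref{Pp_structure}, an equivalence matches the irreducible genuine local systems and preserves their rank. This rank is $e^g$ by Lemma~\ref{Lm_irreducible}. The category $\D(\Bun_{T^\sharp})$ is the one attached to the lattice $\Lambda^\sharp$ with the trivial $\theta$-datum, for which the invariant is $1$. So (i) implies (iii). Clearly (ii) implies (i).

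Assume (iii). Then $\Pi=0$, and on each component the orbit map $\Bun_{T^\sharp}\to\Bunt_{T,\lambda}$ becomes the natural map
$$
A\times B(T^\sharp)\to A\times B(\mu_n)\times B(T).
$$
The map $B(T^\sharp)\to B(T)$ is a gerbe under a finite subgroup of the connected group $T^\sharp$, and this subgroup acts trivially on every sheaf. Hence pull-back under the orbit map is an equivalence $\cD\iso\D(\Bun_{T^\sharp})$. It commutes with the Hecke functors, because the orbit map is $\Bun_{T^\sharp}$-equivariant.
\end{proof}

\section{Equivalences commuting with Hecke functors}
\label{sec_Hecke}

\begin{proof}[Proof of Theorem~\ref{Th_Hecke}]
\Step{1} Assume (i). Every $T^\sharp$-torsor has the form $\cO(\sum\mu_ix_i)$, so $\Phi$ commutes up to isomorphism with the action of every point of $\Bun_{T^\sharp}$. This property survives the normalization of Proposition~\ref{Pp_structure}, which we now make.

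Put $G=A^\sharp(k)$. For $b\in G$ let $t_b$ be the direct image under the action of $b$. We have associative isomorphisms $\epsilon_{b,c}\colon t_bt_c\iso t_{b+c}$, and we choose isomorphisms $\alpha_b\colon\Phi t_b\iso t_b\Phi$.

The group $\Pi$ is the set of $b\in G$ with $t_b\delta_0\cong\delta_0$. Since $\Phi(\delta_0)\cong\delta_0$, we get $\Pi=\Pi'$. For $m=nn'$ we have
$$
\Pi=(m\Lambda/m\Lambda^\sharp)\otimes J[m]\ \subset\ (\Lambda^\sharp/m\Lambda^\sharp)\otimes J[m]=A^\sharp[m],
$$
and similarly for $\Pi'$. As $g\ge 1$, the $\ZZ/m\ZZ$-module $J[m]$ is free and nonzero. So $\Lambda=\Lambda'$.

\Step{2} Every automorphism of the identity functor of the category of sheaves in $\cC$ is a scalar. Indeed, it acts on $\cK$ by a scalar. It acts on each $\delta_x$ by the same scalar, since $\delta_x$ is a quotient of $\cK$. Finally, an endomorphism of a sheaf is determined by its compositions with the maps to the $\delta_x$.

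Restrict all functors to sheaves. The two isomorphisms $\Phi t_bt_c\iso t_{b+c}\Phi$ built from $\alpha$ and $\epsilon$ now differ by a scalar $z(b,c)$. The associativity of $\epsilon$ shows that $z$ is a 2-cocycle on $G$. Its commutator $[b,c]=z(b,c)/z(c,b)$ is bimultiplicative.

Let $b\in\Pi$, so that $nb=0$. Since $G$ is divisible, any $c\in G$ can be written as $nc_1$. We obtain
\begin{equation}
\label{eq_commutator}
[b,c]=[nb,c_1]=1.
\end{equation}

\Step{3} For $b\in\Pi$ choose $\iota_b\colon t_b\delta_0\iso\delta_0$. Define a cocycle $w$ on $\Pi$ by
$$
\iota_b\circ t_b(\iota_c)=w(b,c)\,\iota_{b+c}\circ\epsilon_{b,c}.
$$
Its commutator does not depend on the choice of the $\iota_b$. We may take those induced by isomorphisms $b\cdot y_0\iso y_0$, that is, by elements of $\Gamma$. So this commutator is the pairing induced by $\omega$ on $\Pi$, up to an inversion which is the same for all data.

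For the second datum we may use $\iota'_b=\Phi(\iota_b)\circ\alpha_b^{-1}$. The resulting cocycle differs from $w$ by the restriction of $z$. By (\ref{eq_commutator}), $\omega=\omega'$. The Weil pairing is surjective for $g\ge 1$, so (\ref{def_omega}) gives $\beta=\beta'$.

\Step{4} Assume (ii). Let $\cZ$ be the fibre product of the two gerbes over the union of the $\Bun_T^\mu$ with $\mu\in\Lambda^\sharp$. The group stack $P=\Bun_{T^\sharp}$ acts on $\cZ$ diagonally. Let $o\colon P\to\cZ$ be the orbit map of $(y_0,y'_0)$.

Lemma~\ref{Lm_change} gives a local system $N$ on the neutral component $\cZ^0$. Carry it to the component $\cZ^\mu$ by the action of $\cO(\mu x_0)$. Then $o^*N$ is trivial, and we fix a trivialization. Twisting by $N$ is an equivalence $\cD\iso\cD'$. It remains to make $N$ equivariant.

The rank one local systems $a^*N$ and $\pr_2^*N$ on $P^0\times\cZ^0$ have isomorphic restrictions to the two factors. They are isomorphic by the K\"unneth formula for $\pi_1$, as $A^\sharp$ is proper. By translation the same holds on each component of $P\times\cZ$. The map $\id\times o$ is bijective on components. So there is a unique isomorphism $a^*N\iso\pr_2^*N$ whose pull-back to $P\times P$ respects the trivializations. It is associative, since this can be checked after pull-back to $P\times P\times P$.
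\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_quantum}]
Inside $\Lambda^\sharp\otimes\QQ$ the two lattices are $\Lambda$ and $c^{-1}\check\Lambda$. If they coincide, both are equal to $\Lambda^\sharp$, so $\beta$ and $\beta'$ are trivial. Now apply Theorem~\ref{Th_Hecke}.
\end{proof}

\section{Arbitrary equivalences}
\label{sec_abstract}

\subsection{Cohomology of subvarieties}
Assume $d=rg\ge 2$, and let $\Phi$ and $f$ be as in Proposition~\ref{Pp_structure}. For $Z\subset A$ write $Z'=f(Z)$. Put $\cK'=\Phi(\cK)$, $\cE=\cEnd(\cK)$ and $\cE'=\cEnd(\cK')$.

Restriction to an open or a closed substack has a fully faithful right adjoint. So for $Z$ locally closed, the category of genuine complexes over $Z$ is the Verdier quotient of $\cC$ by the objects whose support misses $Z$. The functor $\Phi$ induces equivalences of these quotients. In such a quotient $\Hom(\cK,\cK[j])=\H^j(Z,\cE)$ for $j=0,1$, because $\H^1(B(T),\Qlb)=0$. We obtain isomorphisms
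\begin{equation}
\label{def_Psi}
\Psi\colon\H^j(Z,\cE)\iso\H^j(Z',\cE'),\qquad j=0,1,
\end{equation}
compatible with restriction to smaller $Z$. For $j=0$ they are isomorphisms of algebras.

Write $\H^1(Z)=\H^1(Z,\Qlb)$. Composing $\Psi$ with the unit $\Qlb\to\cE$ and the trace $\cE'\to\Qlb$, we get maps
$$
\psi\colon\H^1(Z)\to\H^1(Z'),
$$
again compatible with restriction.

For an invertible function $t$ on $Z$, let $[t]\in\H^1(Z)$ be its Kummer class. If $Z$ is integral, $[t]=0$ exactly when $t$ is constant, as one sees by taking residues on curves mapping to $Z$. If $U\subset A$ is the complement of prime divisors $D_i$, there is the Gysin sequence
\begin{equation}
\label{seq_Gysin}
0\to\H^1(A)\to\H^1(U)\xrightarrow{\res}\bigoplus_i\Qlb D_i\to\H^2(A),
\end{equation}
with $\res[t]=\on{div}(t)$. Note also that a smooth ample divisor on an abelian variety of dimension at least two is connected, hence irreducible.

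\begin{Lm}
\label{Lm_residue}
Let $D\subset A$ be a smooth ample divisor. There is $c_D\in\Qlb^*$ such that $\res_{D'}\psi(\alpha)=c_D\res_D\alpha$ for all dense open $U\subset A$ and $\alpha\in\H^1(U)$. The prime divisor $D'$ is ample.
\end{Lm}
\begin{proof}
The preimage of $D$ in $A^\sharp$ is irreducible. So for every dense open $D^\circ\subset D$ we have $\H^0(D^\circ,\cE)=\H^0(A,\cE)=\Qlb$. By (\ref{def_Psi}), the sections of $\cE'$ over a dense open subset of $D'$ are also scalars.

Thus $\res_D$ and $\res_{D'}\circ\Psi$ are linear forms on $\varinjlim_U\H^1(U,\cE)$. They have the same kernel, namely the classes extending to an open set which meets $D$. So they are proportional with a nonzero factor. The first claim follows, since the trace is nonzero on scalars.

A prime divisor on an abelian variety is ample if and only if it meets every closed curve. Indeed, if it is not ample, it is stable under a nonzero abelian subvariety (\cite{Mu}, Section~6, Application~1), so it misses a translate of that subvariety. This condition is preserved by $f$.
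\end{proof}

\subsection{Pencils}
Fix a very ample line bundle on $A$. Call a section \emph{good} if its divisor is smooth. By Bertini's theorem the good sections form a dense open set. Call a rational function \emph{good} if it is the ratio of two non-proportional good sections.

Let $t$ be good, with divisor $D_1-D_0$. By Lemma~\ref{Lm_residue}, $\psi[t]$ has the residue
$$
\Delta=c_{D_1}D'_1-c_{D_0}D'_0.
$$
The class of $\Delta$ in $\H^2(A')$ vanishes by (\ref{seq_Gysin}). Taking degrees, we get $c_{D_1}/c_{D_0}\in\QQ_{>0}$. We multiply $\psi$ by a constant so that $c_D\in\QQ_{>0}$ for the divisors $D$ of all good sections.

\begin{Lm}
\label{Lm_pencil}
For $t$ as above put $U=A-(D_0\cup D_1)$. There are $q_t\in\QQ_{>0}$ and an invertible function $t'$ on $U'$, with a zero along $D'_1$ and a pole along $D'_0$, such that:\\
(1) $\psi[t]=q_t[t']$;\\
(2) the field $k'(t')$ is algebraically closed in $k'(A')$;\\
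(3) there is a bijection $\phi_t$ between cofinite subsets of $k^*$ and $k'^*$ such that $t'\circ f=\phi_t\circ t$ wherever the right side is defined on $U$.
\end{Lm}
\begin{proof}
(1) Let $D_2$ be a third smooth member of the pencil spanned by $D_0$ and $D_1$. Cutting $D'_2$ by $d-2$ general hyperplanes, we get an irreducible curve $C'$ meeting $U'$. It is an intersection of ample divisors, so it meets every prime divisor. Hence it lies in no fibre of a nonzero quotient of $A'$.

Let $\nu\colon\tilde C\to A'$ be the normalization of $C'$. By the above, the Jacobian of $\tilde C$ maps onto $A'$. So $\nu^*$ is injective on $\H^1(A')$ and has finite kernel on $\Pic^0(A')$.

The function $t$ is constant on $D_2\cap U$, so $\psi[t]$ vanishes on $C'\cap U'$. Taking residues on $\tilde C$, we find that the $\QQ$-divisor $\nu^*\Delta$ is zero. Since $\Delta$ is numerically trivial, a multiple of it lies in $\Pic^0(A')$, and then in the kernel of $\nu^*$. Therefore $m\Delta=\on{div}(u)$ for some integer $m>0$ and some function $u$. The function $\nu^*u$ is constant. The class $m\psi[t]-[u]$ has no residues, so it lies in $\H^1(A')$. It is killed by $\nu^*$, hence it is zero.

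The group $\cO(U')^*/k'^*$ embeds in the group of divisors of degree zero supported on $D'_0\cup D'_1$, and it contains $u$. So it is infinite cyclic. Take for $t'$ a generator vanishing along $D'_1$.

(2) The algebraic closure of $k'(t')$ in $k'(A')$ is the function field of a smooth projective curve $B$. If $B$ had positive genus, the rational map from $A'$ to $B$ would be a morphism. Then $t'$ would be a morphism to $\mathbb P^1$, which is impossible since $D'_0$ meets $D'_1$.

So $B=\mathbb P^1$. Distinct points of $B$ pull back to nonzero effective divisors with no common component. Hence $t'$, as a function on $B$, has one zero and one pole. It is then a power of a coordinate on $B$ which is invertible on $U'$. As $t'$ is a generator, it is itself a coordinate.

(3) By (2), almost all fibres of $t'\colon U'\to\Gm$ are irreducible. The same holds for $t$, since almost all members of the pencil are smooth. Let $W$ be an irreducible component of a fibre of $t$ in $U$. By (1), $[t']$ vanishes on $f(W)$, so $f(W)$ is a component of a fibre of $t'$. Each component of a fibre of $t'$ arises in this way, because the sets $f(W)$ cover $U'$. The reducible fibres of $t$ and $t'$ have finitely many components in all. So $f$ matches almost all fibres of $t$ bijectively with almost all fibres of $t'$.
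\end{proof}

\begin{Pp}
\label{Pp_algebraic}
The homeomorphism $f$ underlies an isomorphism of schemes $\sigma\colon A^\perf\iso A'^\perf$.
\end{Pp}
\begin{proof}
Let $p$ be the characteristic exponent of $k'$. Call three good sections $s_0,s_1,s_2$ a \emph{triangle} if $t_1=s_1/s_0$ and $t_2=s_2/s_1$ are algebraically independent. We then put $t_3=t_1t_2$.

Given non-proportional $s_0,s_1$, the sections $s$ for which $s/s_0$ is algebraic over $k(s_1/s_0)$ form a proper linear subspace, because $d\ge 2$. So any two pairs $(s_0,s_1)$ and $(s_2,s_3)$ of non-proportional good sections are linked by a chain of triangles
$$
(s_0,s_1,s),\quad(s_0,s,\bar s),\quad(s,\bar s,s_2),\quad(s,s_2,s_3),
$$
with $s,\bar s$ general. Exchanging the two sections of a pair inverts $t$ and $t'$ and does not change $q_t$.

\Step{1} For a triangle, Lemma~\ref{Lm_pencil} gives
\begin{equation}
\label{eq_triangle}
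q_{t_3}[t'_3]=q_{t_1}[t'_1]+q_{t_2}[t'_2].
\end{equation}
Let $m_i=mq_{t_i}$, where $m$ is a common denominator. The map $(t_1,t_2)$ to $\Gm^2$ is dominant. So there is a constant $C$ such that
$$
\phi_{t_3}(uv)^{m_3}=C\,\phi_{t_1}(u)^{m_1}\phi_{t_2}(v)^{m_2}
$$
on a dense open subset of $\Gm^2$.

Fix a general $v$ and view both sides as functions of $u$. Almost all fibres of the left side have $|\mu_{m_3}(k')|$ elements, and almost all fibres of the right side have $|\mu_{m_1}(k')|$ elements. Thus $m_3/m_1\in p^\ZZ$, and likewise $m_3/m_2\in p^\ZZ$. By the chains of triangles, the class of $q_t$ modulo $p^\ZZ$ is independent of $t$.

Rescale $\psi$ so that every $q_t$ lies in $p^\ZZ$. Put $t^\dagger=(t')^{q_t}$, an element of the perfect closure of $k'(A')$, and $\phi^\dagger_t=\phi_t^{q_t}$. The latter is still a bijection between cofinite sets. Now (\ref{eq_triangle}) gives, with a new constant,
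\begin{equation}
\label{eq_Pexider}
\phi^\dagger_{t_3}(uv)=C\,\phi^\dagger_{t_1}(u)\,\phi^\dagger_{t_2}(v)
\end{equation}
on a dense open subset $\Omega\subset\Gm^2$.

\Step{2} Let $S\subset k^*$ be the first projection of $\Omega$, a cofinite set. If $u,uw\in S$, then $(uw,v)$ and $(u,wv)$ lie in $\Omega$ for almost all $v$. For these $v$,
$$
\phi^\dagger_{t_1}(uw)/\phi^\dagger_{t_1}(u)=\phi^\dagger_{t_2}(wv)/\phi^\dagger_{t_2}(v).
$$
So the left side depends only on $w$. Denote it by $\phi(w)$. Then $\phi\colon k^*\to k'^*$ is a homomorphism, and $\phi^\dagger_{t_1}$ is a constant multiple of $\phi$ on $S$. In particular $\phi$ is injective on a cofinite set and has cofinite image, so it is bijective.

By (\ref{eq_Pexider}), $\phi^\dagger_{t_3}$ and $\phi^\dagger_{t_2}$ also agree with multiples of $\phi$ at almost all points. By the chains of triangles, $\phi$ is the same for all triangles. Multiplying each $t^\dagger$ by a constant, we obtain for every good $t$
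\begin{equation}
\label{eq_semilinear}
t^\dagger\circ f=\phi\circ t\quad\text{on a dense open subset of }A.
\end{equation}

\Step{3} Put $\phi(0)=0$. Let us show that $\phi$ is additive. Choose non-proportional good sections $s_0,s_1$ with $s_0+s_1$ good, and let $t=s_1/s_0$. There are infinitely many prime divisors on which both $t'$ and $(1+t)'$ are constant, so these functions are algebraically dependent. By Lemma~\ref{Lm_pencil}~(2) they generate the same field. They have a common pole and different zeros, so one is an affine function of the other with a nonzero constant term. Hence there are $\alpha,\alpha_0\in k'^*$ and $q\in p^\ZZ$ with
$$
\phi(1+u)=\alpha\,\phi(u)^q+\alpha_0\quad\text{for almost all }u.
$$

The identity $\phi(1+u)=\phi(u)\phi(1+u^{-1})$ yields $\alpha\xi^q+\alpha_0=\alpha\xi^{1-q}+\alpha_0\xi$ for almost all $\xi\in k'$. Comparing the coefficients of $\xi$, we get $q=1$ and $\alpha=\alpha_0$. Thus
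$$
\phi(u+v)=\alpha(\phi(u)+\phi(v))
$$
for $u,v\in k^*$ with $u/v$ outside a finite set. Computing $\phi(u+v+w)$ in two ways for a general triple gives $\alpha^2=\alpha$, so $\alpha=1$. Now for arbitrary $u,v\in k$ and almost all $w$,
$$
\phi(u+v)+\phi(w)=\phi(u+v+w)=\phi(u)+\phi(v+w)=\phi(u)+\phi(v)+\phi(w).
$$
So $\phi$ is an isomorphism of fields. We use it to identify $k$ with $k'$.

\Step{4} Choose a basis $s_0,\dots,s_N$ of the space of sections consisting of good ones. For $m$ large, the $p^m$-th powers of all $(s_i/s_0)^\dagger$ lie in $k(A')$. By (\ref{eq_semilinear}), the composition of $f^{-1}$ with the Frobenius map $A\to A^{(p^m)}$ agrees with a rational map on a dense open set.

A rational map of abelian varieties is a translate of a homomorphism. Ours is injective on a dense open set, and the dimensions are equal, so the homomorphism is a purely inseparable isogeny. This gives an isomorphism $\sigma$ of perfections which agrees with $f$ on a dense open set $V$. The homeomorphism $\sigma^{-1}f$ preserves each irreducible closed curve meeting $V$. Since $d\ge 2$, every point is an intersection of such curves. So $\sigma$ agrees with $f$ everywhere.
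\end{proof}

\subsection{Recovering the twist}
Use $\sigma$ to identify the \'etale sites of $A$ and $A'$. Then $\cE$ and $\cE'$ are local systems of algebras on $A$ with finite monodromy. By (\ref{def_Psi}) we have compatible isomorphisms of algebras $\H^0(Z,\cE)\iso\H^0(Z,\cE')$ for all locally closed $Z\subset A$.

\begin{Pp}
\label{Pp_twist}
The local systems of algebras $\cE$ and $\cE'$ are isomorphic.
\end{Pp}
\begin{proof}
Let $B\to A$ be a connected finite \'etale Galois covering, with group $G$, on which both become constant. Let $W$ and $W'$ be their algebras of sections over $B$. A point $b\in B$ over $x\in A$ gives an isomorphism of algebras
$$
\Psi_b\colon W\iso\cE_x\xrightarrow{\Psi}\cE'_x\iso W'.
$$
For $\gamma\in G$ one has $\Psi_{\gamma b}=\gamma\Psi_b\gamma^{-1}$. It suffices to show that $\Psi_b$ is independent of $b$, for then it is $G$-equivariant and descends to $A$.

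It is enough to compare two points $b,b_1$ in different $G$-orbits. Since $\dim B\ge 2$, there is an irreducible closed curve $\bar C\subset B$ passing through $b$ and $b_1$ and through no other point of their orbits. To find it, take the image of a general complete intersection curve in the blow-up of $B$ at $b$ and $b_1$.

For $\gamma\ne 1$ the set $\bar C\cap\gamma\bar C$ contains neither $b$ nor $b_1$, and so is finite. Remove these sets from $\bar C$. The remaining curve contains $b$ and $b_1$ and is disjoint from its translates, so it maps isomorphically onto a locally closed curve $C\subset A$. The section $C\to B$ identifies $\H^0(C,\cE)$ with $W$ and $\H^0(C,\cE')$ with $W'$. As $\Psi$ commutes with restriction, both $\Psi_b$ and $\Psi_{b_1}$ are equal to the isomorphism (\ref{def_Psi}) for $Z=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_abstract}]
Suppose that $\cD$ and $\cD'$ are equivalent. Then $r=r'$, because $\Hom(\delta_0,\delta_0[2])=\H^2(B(T),\Qlb)$ has dimension $r$. Proposition~\ref{Pp_algebraic} gives $\sigma$. It carries $\omega$ to $\omega'$ by Proposition~\ref{Pp_twist} and Lemma~\ref{Lm_irreducible}.

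Conversely, suppose that $r=r'$ and that $\sigma$ is given. Translations and the absolute Frobenius act trivially on the fundamental group. Composing with them, we may assume that $\sigma$ comes from a universal homeomorphism $A\to A'$ which preserves the origin and covers an isomorphism of the ground fields.

Pull-back under this map identifies $\cC'$ with the category of genuine complexes on $\sigma^*\tilde A'\times B(T)$. The gerbes $\tilde A$ and $\sigma^*\tilde A'$ have the same pairing $\omega$. They also have the same covering $A^\sharp$, since it corresponds to the radical of $\omega$. By Lemma~\ref{Lm_change}, $\cC$ and $\cC'$ are equivalent. Finally, $\cD$ and $\cD'$ are products of a countably infinite number of copies of $\cC$ and $\cC'$.
\end{proof}

\section{The multiplicity of the eigen-sheaf}
\label{sec_mult}

\subsection{}
We follow the idea of (\cite{L}, Section~5.2.8), with the Ogg--Shafarevich formula replaced by the following theorem of T.~Saito. Let $Y$ be a smooth projective connected variety over $k$. To $F\in\D(Y)$ is attached a cycle $CC(F)$ of dimension $\dim Y$ on $T^*Y$, with integer coefficients and compatible with automorphisms of $Y$. Its intersection number with the zero section is $\chi(Y,F)$. See (\cite{Sa}, Theorems~5.9, 5.18 and 7.13), where the integrality is due to Beilinson. One passes from finite coefficients to $\Qlb$ by reduction modulo $\ell$, see \cite{UYZ}.

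\begin{Lm}
\label{Lm_divisible}
If $F\in\D(A^\sharp)$ is isomorphic to each of its translates by $\Pi$, then $e^{2g}$ divides $\chi(A^\sharp,F)$.
\end{Lm}
\begin{proof}
The map $T^*A^\sharp\to T^*A$ is an \'etale Galois covering with group $\Pi$. The cycle $CC(F)$ is $\Pi$-invariant, so it is the pull-back of a cycle $Z$ with integer coefficients. Its intersection number with the zero section is $|\Pi|$ times that of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_mult}]
\Step{1} The map $m=(a,\pr_2)\colon A^\sharp\times\tilde A\to\tilde A\times\tilde A$ is finite \'etale of degree $|\Gamma|$, since its base change under $\id\times h$ is isomorphic to $h\times\id$. Put $R=m_*(AE\boxtimes\Qlb)$. The diagonal of $\mu_n\times\mu_n$ acts trivially on $R$, and each factor acts freely on the fibres of $m$. So the summand $R_\zeta$ of $R$ with the character $\zeta\boxtimes\zeta^{-1}$ has rank $|\Gamma|/n=e^{2g}$.

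The functor $\pr_{1!}$ kills the complexes on which the second $\mu_n$ acts by a nontrivial character. By the projection formula,
$$
AE\star M\iso\pr_{1!}(R\otimes\pr_2^*M)\iso\pr_{1!}(R_\zeta\otimes\pr_2^*M).
$$
The Hecke property and the trace give a nonzero map
$$
m^*(\cK_E\boxtimes\cK_E^*)\iso AE\boxtimes\cEnd(\cK_E)\to AE\boxtimes\Qlb.
$$
By adjunction we get a nonzero map $\cK_E\boxtimes\cK_E^*\to R_\zeta$. Its source is irreducible of rank $e^{2g}$, so it is an isomorphism. The K\"unneth formula now gives the first assertion.

\Step{2} The genuine summand of $h_*AE$ is the local system (\ref{iso_Lysenko}). So for $F=AE^*\otimes h^*M$ we have
$$
\RG(A^\sharp,F)\iso\RG(\tilde A,(h_*AE)^*\otimes M)\iso\VV^*\otimes\VV_E(M).
$$
Both $AE$ and $h^*M$ are isomorphic to their translates by $\Pi$. By Lemma~\ref{Lm_divisible}, $e^{2g}$ divides $e^g\chi(\VV_E(M))$. Hence $\chi(\VV_E(M))\in e^g\ZZ$. The value $e^g$ is attained by a genuine skyscraper, and the other multiples by sums of its shifts.
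\end{proof}

\end{document}
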